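\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cU}{{\cal U}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Mean Field Quantum Dynamics:\\ the Rate $1/N$ from a Single Gronwall Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os and Schlein that the marginals of $N$ initially uncorrelated bosons with a bounded mean field interaction follow the Hartree dynamics up to an error of order $1/N$ in trace norm. The proof rests on an elementary inequality valid for every symmetric wave function: the distance of the $k$-particle marginal from a pure product state is bounded linearly by the corresponding one-particle distance, up to a term of order $k/N$. This closes the BBGKY hierarchy at its first equation, and Gronwall's lemma finishes the proof. No assumption on the Fourier transform of the potential is needed, and the constants are smaller than the original ones.
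\end{abstract}

\section{Introduction}

Let $N$ bosons in $\bR^\nu$ be described by a normalized vector in $L^2_s(\bR^{N\nu})$, the space of square integrable functions that are symmetric in $x_1,\dots,x_N\in\bR^\nu$. We study the mean field Hamiltonian
\[
H_N=\sum_{j=1}^N h_j+\frac1N\sum_{i<j}^N V(x_i-x_j),\qquad h=-\Delta+U .
\]
The interaction $V$ is real, even and bounded. Of the external potential $U$ we only require that $h$ be self-adjoint. An initial state $\psi_N$ evolves into $\psi_{N,t}=e^{-iH_Nt}\psi_N$, and its $k$-particle marginal is the partial trace
\[
\gamma^{(k)}_{N,t}=\tr_{k+1,\dots,N}|\psi_{N,t}\rangle\langle\psi_{N,t}|,\qquad \tr\gamma^{(k)}_{N,t}=1 .
\]

If $\psi_N=\ph^{\otimes N}$ and $N$ is large, then $\gamma^{(k)}_{N,t}$ is close to $|\ph_t\rangle\langle\ph_t|^{\otimes k}$, where $\ph_t$ solves the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=h\ph_t+(V*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph .
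\end{equation}
We understand (\ref{eq:hartree}) in its integral form. The nonlinearity is locally Lipschitz on $L^2$ and the $L^2$-norm is conserved, so each $\ph\in L^2(\bR^\nu)$ gives a unique solution in $C(\bR;L^2)$.

\medskip

Convergence to the Hartree dynamics goes back to Hepp \cite{Hepp}, who used coherent states, and to Spohn \cite{Spohn}, who used the BBGKY hierarchy. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ for factorized data. The rate $1/N$ is due to Erd\H os and Schlein \cite[Theorem 1.1]{ES}, who stated it, for $\ph\in H^1$ and $\widehat V\in L^1$, in the form
\begin{equation}\label{eq:ES}
\tr\Big|\gamma^{(k)}_{N,t}-|\ph_t\rangle\langle\ph_t|^{\otimes k}\Big|
\le\frac{k^2\lambda_V}{N}\,e^{2k\|V\|}\big(e^{8\|V\|t}-1\big),
\qquad \lambda_V=1+\frac{\|\widehat V\|_1}{\|V\|}.
\end{equation}
(For negative times $t$ must be read as $|t|$. The Hartree equation is printed in \cite{ES} without $U$, which has to be included if $U\ne0$.) Their proof iterates a commutator estimate of Lieb--Robinson type, deduces a bound on correlations of product observables, and inserts it into the hierarchy through a Fourier decomposition of $V$.

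\medskip

Several other proofs of the rate $1/N$ are known. Chen, Lee and Schlein \cite{CLS} work in Fock space. Mitrouskas, Petrat and Pickl \cite{MPP} combine higher moment bounds on the number of excitations with a norm approximation by a Bogoliubov dynamics and a parity argument. Both papers allow Coulomb singularities. For bounded interactions, Ammari, Falconi and Pawilowski \cite{AFP} use a Dyson expansion and Wigner measures. Paul, Pulvirenti and Simonella \cite{PPS} obtain a bound of order $k^2/N$ by estimating a hierarchy of correlation errors of all orders. These two works also cover mixed states.

\medskip

The counting method of Pickl \cite{P}, developed further with Knowles in \cite{KP}, is more elementary than all of these and is the closest to our argument. It uses Gronwall's lemma to show that the fraction of excited particles, $\alpha=1-\langle\ph_t,\gamma^{(1)}_{N,t}\ph_t\rangle$, is of order $1/N$. However, $\alpha$ controls the trace norm distance only through $\sqrt\alpha$, so the resulting rate is $N^{-1/2}$.

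\medskip

We show that one Gronwall argument is also enough for the rate $1/N$, provided that it is applied to the trace norm distance itself.

\begin{theorem}\label{thm:main}
Let $\nu\ge1$ and let $V\in L^\infty(\bR^\nu)$ be real and even. Let $\psi_N=\ph^{\otimes N}$ with $\ph\in L^2(\bR^\nu)$, $\|\ph\|=1$, and let $\ph_t$ solve (\ref{eq:hartree}). Then, for all $t\in\bR$ and $1\le k\le N$,
\begin{equation}\label{eq:main}
\tr\Big|\gamma^{(k)}_{N,t}-|\ph_t\rangle\langle\ph_t|^{\otimes k}\Big|
\le\frac{k^2}{N}\big(e^{8\|V\||t|}-1\big).
\end{equation}
The left side is also bounded by $(3k/N)\,e^{8\|V\||t|}$.
\end{theorem}

The estimate (\ref{eq:main}) implies (\ref{eq:ES}), since it is the same bound without the factor $\lambda_Ve^{2k\|V\|}\ge1$. The last assertion improves the growth in $k$ from quadratic to linear.

\medskip

The idea of the proof is as follows. Write $D_k$ for the left side of (\ref{eq:main}). The first BBGKY equation bounds the growth of $D_1$ by a multiple of $D_2+1/N$. We show that, at any fixed time,
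\[
D_2\le4D_1+\frac2{N-1},
\]
so that the inequality for $D_1$ closes. The reason is that an observable which creates just one excitation is, up to terms involving two excitations, a one-particle observable, and is therefore controlled by $D_1$. The terms involving two excitations are of order $\alpha+1/N$ by permutation symmetry, and $\alpha\le D_1/2$.

The projections $p,q$ used below, the quantity $\alpha$, and the use of symmetry to bound the creation of two excitations come from the counting method. In particular, Lemma \ref{lm:pair} is a $k$-particle variant of an estimate in \cite{P}. The comparison of the two hierarchies in integral form is standard and is also used in \cite{ES}. Our contribution is the linear inequality of Proposition \ref{prop:closure} and its use to close the hierarchy. We prove this inequality in Section \ref{sec:static}, where no dynamics appears, and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

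\medskip

{\it Notation.} We write $\|\cdot\|$ for the norm of a vector and for the operator norm, so that $\|V\|=\|V\|_{L^\infty}$, and $\|\cdot\|_1$ for the trace norm of an operator. A subscript $j$ on a one-particle operator means that it acts on $x_j$, and $V_{ij}=V(x_i-x_j)$.

\section{Control of Correlations at a Fixed Time}\label{sec:static}

Fix arbitrary unit vectors $\psi\in L^2_s(\bR^{N\nu})$ and $\ph\in L^2(\bR^\nu)$, and let $\gamma^{(k)}$ be the marginals of $\psi$. Put
\[
p=|\ph\rangle\langle\ph|,\qquad q=1-p,\qquad P_n=p_1\cdots p_n,\qquad Q_n=1-P_n ,
\]
and
\[
D_k=\|\gamma^{(k)}-p^{\otimes k}\|_1,\qquad \alpha=\|q_1\psi\|^2=\tr q\gamma^{(1)} .
\]
The $q_j$ are commuting projections, so
\begin{equation}\label{eq:union}
Q_n\le q_1+\dots+q_n,\qquad\text{and hence}\qquad \|Q_n\psi\|^2\le n\alpha .
\end{equation}
We first consider operators whose range contains only states with at least two excited particles.

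\begin{lemma}\label{lm:pair}
Let $2\le k\le N$ and $m=N-k+1$. If an operator $A$ on $L^2(\bR^{k\nu})$ satisfies $\|A\|\le1$ and $A=Q_{k-1}A=q_kA$, then
\[
\big|\tr A\gamma^{(k)}\big|\le\sqrt{k-1}\,\Big(\alpha+\frac1{2m}\Big).
\]
\end{lemma}

\begin{proof}
For $j=k,\dots,N$, let $A_j$ denote $A$ acting on the particles $1,\dots,k-1,j$. By the symmetry of $\psi$,
\[
\tr A\gamma^{(k)}=\langle Q_{k-1}\psi,\chi\rangle,\qquad \chi=\frac1m\sum_{j=k}^NA_j\psi .
\]
We have $A_j=q_jA_j$, and $q_j$ commutes with $A_i$ for $i\ne j$. Hence, for $i\neq j$,
\[
|\langle A_i\psi,A_j\psi\rangle|=|\langle A_iq_j\psi,A_jq_i\psi\rangle|\le\alpha .
\]
The $m$ diagonal terms are at most one, so $\|\chi\|^2\le\alpha+1/m$. The claim follows from the Schwarz inequality, (\ref{eq:union}), and $\sqrt{\alpha(\alpha+1/m)}\le\alpha+1/(2m)$.
\end{proof}

The next inequality is the one that closes the hierarchy.

\begin{proposition}\label{prop:closure}
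For all $1\le k\le N$,
\begin{equation}\label{eq:closure}
D_k\le2kD_1+\frac{k}{N-k+1}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $k\ge2$. Write $\Gamma=\gamma^{(k)}$, $\Phi=\ph^{\otimes k}$ and $m=N-k+1$. In the decomposition
\[
\Gamma-P_k=(P_k\Gamma P_k-P_k)+Q_k\Gamma Q_k+Q_k\Gamma P_k+P_k\Gamma Q_k ,
\]
each of the first two terms has trace norm $\tr Q_k\Gamma$, and each of the last two has trace norm $\|Q_k\Gamma\Phi\|$. Since $\Gamma\Phi$ is symmetric, (\ref{eq:union}) gives
\begin{equation}\label{eq:blocks}
D_k\le2k\alpha+2\sqrt k\,\|q_k\Gamma\Phi\| .
\end{equation}

To estimate the last norm, let $f$ be a unit vector with $q_kf=f$. Then $P_{k-1}f=\ph^{\otimes(k-1)}\otimes g$ with $g\perp\ph$ and $\|g\|\le1$. Let $B$ be the operator $|g\rangle\langle\ph|$ acting on particle $k$. Since $|P_{k-1}f\rangle\langle\Phi|=P_{k-1}B$, we have
\[
|f\rangle\langle\Phi|=B+A,\qquad A=|Q_{k-1}f\rangle\langle\Phi|-Q_{k-1}B .
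\]
The one-particle term satisfies
\[
|\tr B\Gamma|=|\langle\ph,\gamma^{(1)}g\rangle|\le\beta,\qquad \beta:=\|q\gamma^{(1)}\ph\| .
\]
The remainder satisfies the hypotheses of Lemma \ref{lm:pair}. Indeed, $A=Q_{k-1}A=q_kA$, and for every vector $\xi$,
\[
\|A\xi\|\le\|Q_{k-1}f\|\,\|P_{k-1}\xi\|+\|P_{k-1}f\|\,\|Q_{k-1}\xi\|\le\|\xi\| .
\]
Taking the supremum of $|\langle\Gamma\Phi,f\rangle|=|\tr(B+A)\Gamma|$ over $f$, we find
\[
\|q_k\Gamma\Phi\|\le\beta+\sqrt{k-1}\,\Big(\alpha+\frac1{2m}\Big).
\]
We insert this into (\ref{eq:blocks}) and use $2\sqrt{k(k-1)}\le2k-1$, followed by the Schwarz inequality with $(4k-1)^2+4k\le(4k)^2$. This gives
\[
D_k\le(4k-1)\alpha+2\sqrt k\,\beta+\frac km\le4k\sqrt{\alpha^2+\beta^2}+\frac km .
\]
Finally, $\gamma^{(1)}-p$ is self-adjoint with trace zero, so its operator norm is at most $D_1/2$. Applying it to $\ph$ gives the orthogonal sum $-\alpha\ph+q\gamma^{(1)}\ph$. Thus $\sqrt{\alpha^2+\beta^2}\le D_1/2$, and (\ref{eq:closure}) follows.
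\end{proof}

\section{Convergence to the Hartree Dynamics}\label{sec:proof}

We now apply Proposition \ref{prop:closure} at each time, with $\psi=\psi_{N,t}$ and $\ph=\ph_t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $t\ge0$; for $t<0$ one integrates over $[t,0]$ instead. Let $p_t=|\ph_t\rangle\langle\ph_t|$ and $D_k(t)=\|\gamma^{(k)}_{N,t}-p_t^{\otimes k}\|_1$. This is a continuous function of $t$ with $D_k(0)=0$. Let $\cU^{(k)}(t)$ denote conjugation by $(e^{-ith})^{\otimes k}$, and set
\[
C_k\sigma=\sum_{j=1}^k\tr_{k+1}[V_{j,k+1},\sigma],\qquad\text{so that}\qquad\|C_k\sigma\|_1\le2k\|V\|\,\|\sigma\|_1 .
\]
The partial trace of Duhamel's formula for $|\psi_{N,t}\rangle\langle\psi_{N,t}|$ is the BBGKY hierarchy
\[
\gamma^{(k)}_{N,t}=\cU^{(k)}(t)\gamma^{(k)}_{N,0}-i\int_0^t\rd s\;\cU^{(k)}(t-s)
\bigg(\frac1N\sum_{i<j}^k[V_{ij},\gamma^{(k)}_{N,s}]+\frac{N-k}N\,C_k\gamma^{(k+1)}_{N,s}\bigg).
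\]
Here and below, terms with the factor $N-k$ are absent when $k=N$. Since $\tr_2[V_{12},p_s\otimes p_s]=[V*|\ph_s|^2,p_s]$, the Hartree equation gives
\[
p_t^{\otimes k}=\cU^{(k)}(t)p_0^{\otimes k}-i\int_0^t\rd s\;\cU^{(k)}(t-s)\,C_kp_s^{\otimes(k+1)} .
\]
We subtract the two equations, write $1=\frac{N-k}N+\frac kN$ in front of the last integral, and take trace norms. As $\cU^{(k)}$ is an isometry,
\[
D_k(t)\le\|V\|\int_0^t\rd s\,\bigg(\frac{k(k-1)+2k^2}N+2k\,\frac{N-k}N\,D_{k+1}(s)\bigg).
\]
By Proposition \ref{prop:closure} and $k+1\le2k$,
\[
\frac{N-k}N\,D_{k+1}(s)\le2k\Big(2D_1(s)+\frac1N\Big).
\]
The integrand is therefore at most $k^2(8D_1(s)+7/N)$, and so
\begin{equation}\label{eq:gronwall}
D_k(t)\le8k^2\|V\|\int_0^t\rd s\,\Big(D_1(s)+\frac1N\Big).
\end{equation}
For $k=1$, Gronwall's lemma yields $D_1(t)+1/N\le e^{8\|V\|t}/N$. Substituting this into (\ref{eq:gronwall}) proves (\ref{eq:main}) for every $k$.

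For the last assertion, it suffices to note that $D_k\le3k(D_1+1/N)$. This follows from (\ref{eq:closure}) if $k\le2N/3$, and from $D_k\le2$ otherwise.
\end{proof}

{\it Remark.} Factorization of the initial state was used only to ensure that $D_k(0)=0$. For an arbitrary normalized $\psi_N\in L^2_s(\bR^{N\nu})$, one adds $D_k(0)$ to the right side of (\ref{eq:gronwall}), and the same argument gives
\[
D_k(t)\le3k\Big(D_1(0)+\frac1N\Big)e^{8\|V\||t|}.
\]
Thus all marginals converge at the rate $1/N$ at all times as soon as the one-particle marginal does so at time zero.

\begin{thebibliography}{99}

\bibitem{AFP} Z.~Ammari, M.~Falconi, B.~Pawilowski: On the rate of convergence for the mean field approximation of many-body quantum dynamics. arXiv:1411.6284.

\bibitem{CLS} L.~Chen, J.~O.~Lee, B.~Schlein: Rate of convergence towards Hartree dynamics. {\it J. Stat. Phys.} {\bf 144} (2011), 872--903. arXiv:1103.0948.

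\bibitem{ES} L.~Erd\H os, B.~Schlein: Quantum dynamics with mean field interactions: a new approach. {\it J. Stat. Phys.} {\bf 134} (2009), 859--870. arXiv:0804.3774.

\bibitem{Hepp} K.~Hepp: The classical limit for quantum mechanical correlation functions. {\it Commun. Math. Phys.} {\bf 35} (1974), 265--277.

\bibitem{KP} A.~Knowles, P.~Pickl: Mean-field dynamics: singular potentials and rate of convergence. {\it Commun. Math. Phys.} {\bf 298} (2010), 101--138. arXiv:0907.4313.

\bibitem{MPP} D.~Mitrouskas, S.~Petrat, P.~Pickl: Bogoliubov corrections and trace norm convergence for the Hartree dynamics. {\it Rev. Math. Phys.} {\bf 31} (2019), 1950024. arXiv:1609.06264.

\bibitem{PPS} T.~Paul, M.~Pulvirenti, S.~Simonella: On the size of chaos in the mean field dynamics. {\it Arch. Ration. Mech. Anal.} {\bf 231} (2019), 285--317. arXiv:1708.07701.

\bibitem{P} P.~Pickl: A simple derivation of mean field limits for quantum systems. {\it Lett. Math. Phys.} {\bf 97} (2011), 151--164. arXiv:0907.4464.

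\bibitem{RS} I.~Rodnianski, B.~Schlein: Quantum fluctuations and rate of convergence towards mean field dynamics. {\it Commun. Math. Phys.} {\bf 291} (2009), 31--61. arXiv:0711.3087.

\bibitem{Spohn} H.~Spohn: Kinetic equations from Hamiltonian dynamics: Markovian limits. {\it Rev. Mod. Phys.} {\bf 52} (1980), 569--615.

\end{thebibliography}

\end{document}
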